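\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,stmaryrd}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\PGl}{\mathrm{PGL}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\MB}{M_{\mathrm{B}}}
\newcommand{\MDol}{M_{\mathrm{Dol}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathscr{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
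\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Intersection cohomology of rank two\\ character varieties without blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mauri's formulas for the intersection E-polynomials and intersection Poincar\'e polynomials of the character varieties and degree zero Higgs moduli spaces of a compact Riemann surface, for the groups $\Gl_2$, $\Sl_2$ and $\PGl_2$. The cohomology sheaves of the intersection complex are read off from two counts in linear algebra. Neither a resolution of singularities nor the decomposition theorem is needed. Mauri's decomposition for the Kirwan--O'Grady desingularization follows as a corollary.
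\end{abstract}

\tableofcontents

\section{Introduction}

Fix a compact Riemann surface $C$ of genus $g\geq 2$, and let $G=\Gl_2$ or $\Sl_2$. The \textbf{Betti moduli space}
\[
\MB(C,G)=\Hom(\pi_1(C),G)\sslash G
\]
and the \textbf{Dolbeault moduli space} $\MDol(C,G)$ of semistable $G$-Higgs bundles of degree zero are homeomorphic singular varieties \cite{Simpson}. We write $M$ or $M(C,G)$ for either of them. Their intersection E-polynomials and intersection Poincar\'e polynomials were computed by Mauri \cite{Mauri}, who determined every summand of the decomposition theorem for a resolution of $M$ by three blow-ups. In this paper we obtain the same results directly on $M$.

An \emph{object} will mean a local system on the Betti side, and a semistable Higgs bundle of degree zero on the Dolbeault side. The objects of rank one form a group $A$, equal to $(\CC^*)^{2g}$ or $T^*\Jac(C)$. The singular locus $\Sigma\subset M$ consists of the sums $L\oplus L'$ of two such objects. Let $\Omega\subset\Sigma$ be the locus where $L\simeq L'$, and set $\Sigma^\circ=\Sigma\setminus\Omega$. Ordering the summands gives a double cover $\Sigma_\iota\to\Sigma$ with deck transformation $\iota$:
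\begin{itemize}
\item for $\Sl_2$, we have $\Sigma_\iota=A$, $\iota$ is the inversion, and $\Omega$ consists of $2^{2g}$ points;
\item for $\Gl_2$, we have $\Sigma_\iota=A\times A$, $\iota$ exchanges the factors, and $\Omega\simeq A$.
\end{itemize}
Let $\sL$ be the sign local system of this cover over $\Sigma^\circ$.

\begin{thm}[The intersection complex of $M$]\label{thm:main}
Along the singular strata, the non-zero cohomology sheaves of $IC_M$ are
\begin{align*}
\cH^{2k}(IC_M)|_{\Sigma^\circ}&\simeq\sL^{\otimes k}(-k), && k=0,1,2,\ldots,2g-4,\\
\cH^{2k}(IC_M)|_{\Omega}&\simeq\QQ_\Omega(-k), && k=0,2,4,\ldots,2g-2.
\end{align*}
Consequently
\begin{equation}\label{eq:main}
IE(M)=E(M)+\big(q^2E(\Sigma_\iota)^++qE(\Sigma_\iota)^-\big)\frac{1-q^{2g-4}}{1-q^2}+q^{2g-2}E(\Omega).
\end{equation}
\end{thm}

Formula \eqref{eq:main} is the main formula of Mauri \cite[Theorem 1.3]{Mauri}. Our proof rests on an argument of Kazhdan and Lusztig \cite{KL}: by purity and Poincar\'e duality, the stalk of the intersection complex at the vertex of a cone is determined by the intersection E-polynomial of the punctured cone. The two transverse singularities of $M$ are cones whose smooth loci can each be counted in one line. Duality on the deeper cone also forces the monodromy along $\Sigma^\circ$.

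Once Theorem \ref{thm:main} is known, the decomposition theorem of \cite[Theorem 1.2]{Mauri} follows by subtraction. Let $\pi\colon T\to M$ be the Kirwan--O'Grady desingularization, which blows up $\Omega$, then the strict transform of $\Sigma$, and then the remaining singular locus. Let $i\colon\Sigma^\circ\to\Sigma$ be the inclusion.

\begin{thm}[Decomposition theorem for $\pi$]\label{thm:dec}
In the derived category of mixed Hodge modules on $M$,
\begin{align*}
R\pi_*\QQ_T\simeq IC_M&\oplus\bigoplus_{n=1}^{4g-7}\Big(\QQ_\Sigma^{\oplus\lceil c_n/2\rceil}\oplus(i_*\sL)^{\oplus\lfloor c_n/2\rfloor}\Big)(-n)[-2n]\\
&\oplus\bigoplus_{n=1}^{6g-7}\QQ_\Omega^{\oplus b_n}(-n)[-2n],
\end{align*}
where $c_n=\min(n,4g-6-n)$ and
\begin{align*}
\sum_n b_nq^n={}&\frac{(1-q^{2g-2})(1-q^{2g})(1-q^4-q^{2g-3}-q^{2g-1}+2q^{2g})}{(1-q)^3(1-q^2)}\\
&-\frac{1-q^{2g}}{1-q^2}-\frac{q(1-q^{2g-3})(1-q^{2g-2})}{(1-q)(1-q^2)}.
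\end{align*}
\end{thm}

To recover the indexing of \cite{Mauri}, shift by $\dim M$ and centre the two sums at $n=2g-3$ and $n=3g-3$ respectively.

\subsection{Notation}

Varieties are complex and reduced, and cohomology has rational coefficients. We normalise $IC_X$ to be $\QQ$ in degree zero on the smooth locus, so that it is a pure complex of Hodge modules of weight zero \cite{Saito90}. The symbol $\cH^d$ denotes ordinary cohomology sheaves.

The E-polynomial of a graded mixed Hodge structure $H^*$ is
\[
\sum_{d,r,s}(-1)^dh^{r,s}(H^d)\,u^rv^s,
\]
and we put $q=uv$. For a complex $\cK$ of mixed Hodge modules, $E(X,\cK)$ is the E-polynomial of $H^*_c(X,\cK)$. We set $E(X)=E(X,\QQ)$, $IE(X)=E(X,IC_X)$ and $IP_t(X)=\sum_d\dim IH^d(X)\,t^d$. If $X$ carries an involution, $E(X)^\pm$ are the contributions of its two eigenspaces.

The group $\Gamma=A[2]$ acts on $M(C,\Sl_2)$ by tensor product. As in \cite{Mauri}, $M(C,\PGl_2)$ denotes the quotient. We abbreviate
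\begin{gather*}
e_\pm=E(\Sigma_\iota)^\pm,\qquad e_0=E(\Omega),\\
J=(1-u)^g(1-v)^g,\qquad J'=(1+u)^g(1+v)^g,\\
P=\tfrac12\big((1-u)^{g-1}(1-v)^{g-1}+(1+u)^{g-1}(1+v)^{g-1}\big).
\end{gather*}

\subsection{Computations}\label{sec:computations}

In the next three theorems $G=\Sl_2$ and $\kappa=2^{2g}$, or $G=\PGl_2$ and $\kappa=1$. The polynomials for $\Gl_2$ are those for $\PGl_2$ multiplied by $(q-1)^{2g}$, $q^gJ$ and $(1+t)^{2g}$ respectively.

\begin{thm}\label{thm:B}
The intersection E-polynomial of $\MB(C,G)$ is
\begin{multline*}
(q^{2g-2}+1)(q^2-1)^{2g-2}\\
+\frac{q^{2g-3}}{2}\Big((q^2+\kappa q+1)(q+1)^{2g-2}-(q^2-\kappa q+1)(q-1)^{2g-2}\Big).
\end{multline*}
\end{thm}

\begin{thm}\label{thm:Dol}
The intersection E-polynomial of $\MDol(C,G)$ is $q^{3g-3}$ times
\begin{multline*}
\frac{(1-qu)^g(1-qv)^g}{(q-1)(q^2-1)}+\frac{(2q+1)J'}{4(q+1)}\\
+\frac{J}{2(q-1)}\Big(\frac{g}{u-1}+\frac{g}{v-1}-\frac1{q-1}+\frac32-q\Big)+(\kappa-1)P.
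\end{multline*}
\end{thm}

\begin{thm}\label{thm:IP}
The intersection Poincar\'e polynomial of $M(C,G)$ is
\begin{align*}
&\frac{(1+t^3)^{2g}}{(1-t^2)(1-t^4)}+\frac{t^{4g-6}(2+t^2)(1-t)^{2g}}{4(1+t^2)}\\
&\quad+\frac{t^{4g-4}(1+t)^{2g}}{2(1-t^2)}\Big(\frac32-\frac{2gt}{1+t}-\frac{t^2}{1-t^2}-\frac1{t^2}\Big)\\
&\quad+\frac{\kappa-1}{2}\,t^{4g-4}\big((1+t)^{2g-2}+(1-t)^{2g-2}\big).
\end{align*}
\end{thm}

Theorem \ref{thm:B} is \cite[Theorem 1.4]{Mauri}. Theorem \ref{thm:Dol} is a closed form of \cite[Theorem 1.8]{Mauri}; the latter is \eqref{eq:main} for $\MDol(C,\Sl_2)$, with the E-polynomial of the smooth locus left unevaluated. Theorem \ref{thm:IP} is \cite[Theorem 1.9]{Mauri} with the multiples of $(1+t)^{2g}$ and of $(1-t)^{2g}$ collected. In each case the $\Gamma$-variant part is the difference between the values at $\kappa=2^{2g}$ and $\kappa=1$.

\subsection{Outline and relation with other work}

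\begin{itemize}
\item In \S\ref{sec:prelim} we recall the argument for cones and the local models of Goldman--Millson and Simpson. The argument for cones comes from \cite{KL}; see also \cite{DL}, and \cite[Theorem 3.7]{EPW} and \cite{Proudfoot} for general versions over finite fields.

\item In \S\ref{sec:local} we prove Theorem \ref{thm:main}. The sheaves in its statement were first found in \cite[\S3.4, \S4]{Mauri}. That proof transports O'Grady's resolution from moduli of sheaves on surfaces, computes the cohomology of the exceptional divisors and of an incidence variety with its involution, and applies the decomposition theorem first over the projectivised normal cone of $\Omega$ and then over $M$. Section \ref{sec:local} replaces all of these steps. No result of \cite{Mauri} is used in this paper.

Genus two was treated earlier by Felisetti \cite{Felisetti}, using the symplectic resolution. Yoo \cite{Yoo} follows Kirwan's blow-ups and obtains Theorem \ref{thm:IP} for $\Sl_2$ conditionally. For $\Gl_n$, Davison, Hennecart and Schlegel Mejia \cite{DHS} relate the intersection complexes to the homology of the moduli stacks in every rank. Their result is much more general, and depends on the structure theory of cohomological Hall algebras.

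\item In \S\ref{sec:applications} we prove the formulas of \S\ref{sec:computations}. At this stage Mauri imports $E(M)$ from \cite{BH} and \cite{KY}, and inspects the strata of \cite{KY} to treat the Dolbeault space for $\PGl_2$. We carry out the counts on the moduli stack, where they are short and cover the three groups at once. The ideas of this section are known. For $\Gl_2$, a comparison between $IE(M)$ and the E-series of the stack is due to Schlegel Mejia \cite{SM}. The Betti count follows \cite{HRV,BH}. Trading Higgs fields for endomorphisms is the method of \cite{MS,FSS}. The treatment of unstable bundles follows \cite[\S3.3]{KY}, and the residue calculation follows \cite[\S7]{Hitchin}.

\item In \S\ref{sec:dec} we deduce Theorem \ref{thm:dec}. This is the only section that uses the resolution or the decomposition theorem, and nothing else depends on it. We do not revisit the applications in \cite{Mauri} to the P=W conjectures or to moduli of sheaves on surfaces.
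\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{E-polynomials}

We use the following standard properties.
\begin{itemize}
\item $E(X,\cK)$ is additive over a stratification of $X$. If $X$ is smooth and the $\cH^d(\cK)$ are local systems, then they are variations of mixed Hodge structure, and $E(X,\cK)=\sum_d(-1)^dE(X,\cH^d(\cK))$; see \cite{Saito90}. A variation of pure type $(k,k)$ is determined by $k$ and its local system.
\item $E$ is multiplicative in Zariski locally trivial fibrations, in projective space bundles, and in torsors under a connected linear group; for the last case see \cite[\S2.3]{BD}. Recall that $E(\PGl_2)=q^3-q$.
\end{itemize}

\subsection{Intersection cohomology of affine cones}

A \textbf{cone} is an affine variety $N$ with a $\Gm$-action that contracts it to a point $0$.

\begin{lem}[Kazhdan--Lusztig]\label{lem:cone}
Let $N$ be a cone.
\begin{enumerate}
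\item If $\cK$ is a $\Gm$-equivariant pure complex of weight zero on $N$, then $H^d(N,\cK)\simeq\cH^d(\cK)_0$, and this group is pure of weight $d$.
\item Suppose that $N$ has pure dimension $n>0$, and let $p(u,v)$ be the E-polynomial of the stalk $\cH^*(IC_N)_0$. Then
\begin{equation}\label{eq:cone}
IE(N\setminus0)=q^n\,p(u^{-1},v^{-1})-p(u,v),
\end{equation}
and $-p$ is the part of $IE(N\setminus0)$ of total degree less than $n$ in $u,v$. The polynomial $p$ determines the Hodge numbers of each $\cH^d(IC_N)_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction to the vertex is an isomorphism because the action is contracting \cite[Lemma 6.5]{DL}. Its source has weights $\geq d$, since direct images do not lower weights. Its target has weights $\leq d$, since inverse images do not raise them. This proves (1).

By (1) and Poincar\'e duality, $IE(N)=q^np(u^{-1},v^{-1})$. By additivity, $IE(N)=IE(N\setminus0)+p$. This gives \eqref{eq:cone}. By purity, the monomials of total degree $d$ in $p$ come from $\cH^d(IC_N)_0$ alone, and this group vanishes for $d\geq n$ by the support condition. So all monomials of $p$ have degree $<n$, and all monomials of $q^np(u^{-1},v^{-1})$ have degree $>n$.
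\end{proof}

\subsection{Singularities of $M$}\label{sec:sing}

The variety $M(C,\Sl_2)$ is irreducible of dimension $6g-6$, and its smooth locus is the stable locus $M^s=M\setminus\Sigma$; see \cite[\S11]{Simpson}, \cite[\S2]{BS} and \cite[\S2.2]{KY}. Its local structure is given by the following theorem of Goldman--Millson \cite{GM} and Simpson \cite[\S10]{Simpson}. We use Artin approximation \cite[Corollary 2.6]{Artin} to pass from formal to \'etale neighbourhoods.

\begin{thm}\label{thm:GMS}
Let $F$ be a polystable object of $M(C,\Sl_2)$, and let $\ad F$ be its object of traceless endomorphisms. Then the point $F\in M(C,\Sl_2)$ and the origin of
\[
\{\eta\in H^1(\ad F)\mid[\eta,\eta]=0\text{ in }H^2(\ad F)\}\sslash\Aut F
\]
have a common \'etale neighbourhood. On the Dolbeault side $H^*$ is the hypercohomology of the Higgs complex.
\end{thm}

Let $(V,\omega)$ be the first cohomology of the trivial rank one object, a symplectic vector space of dimension $2g$.

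At $F=L\oplus L^{-1}\in\Sigma^\circ$ we have $H^1(\ad F)=V\oplus U\oplus U^*$, where $U=H^1(L^2)$ has dimension $2g-2$. Moreover $H^2(\ad F)=\CC$, and the equation is the duality pairing between $U$ and $U^*$. So the model is $V\times N_\Sigma$, where
\[
N_\Sigma=\{(x,y)\in U\oplus U^*\mid y(x)=0\}\sslash\Gm
\]
and $\Gm$ acts with weights $(1,-1)$.

At $F\in\Omega$ we have $H^1(\ad F)=V\otimes\slt$, and the model is
\[
N_\Omega=Z\sslash\PGl_2,\qquad Z=\{\eta\in V\otimes\slt\mid[\eta,\eta]=0\},
\]
where $[x\otimes w,x'\otimes w']=\omega(x,x')[w,w']$.

Both $N_\Sigma$ and $N_\Omega$ are cones. Every component of a cone contains the vertex, so they have pure dimension $4g-6$ and $6g-6$ respectively.

For $\Gl_2$ we use the \'etale $\Gamma$-cover
\begin{equation}\label{eq:tau}
\tau\colon M(C,\Sl_2)\times A\to M(C,\Gl_2),\qquad(F,L)\mapsto F\otimes L,
\end{equation}
which respects the strata and the local systems $\sL$. For both groups, $M$ is thus \'etale locally a product along each stratum. In particular the sheaves
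\[
\cH^d\coloneqq\cH^d(IC_M)
\]
are local systems on $\Sigma^\circ$ and on $\Omega$. Their stalks, with their Hodge structures, are those of $IC_{N_\Sigma}$ and $IC_{N_\Omega}$ at the vertex.

\section{Intersection cohomology of local models}\label{sec:local}

\begin{prop}\label{prop:Sigma}
On $\Sigma^\circ$, the sheaf $\cH^{2k}$ has rank one and type $(k,k)$ for $0\leq k\leq2g-4$, and all other $\cH^d$ vanish.
\end{prop}

\begin{proof}
The punctured cone $N_\Sigma\setminus0$ is the free quotient by $\Gm$ of the variety of pairs $(x,y)$ with $x\neq0$ and $y\in x^\perp\setminus0$. It is smooth, and
\[
E(N_\Sigma\setminus0)=\frac{(q^{2g-2}-1)(q^{2g-3}-1)}{q-1}=(q^{2g-2}-1)(1+q+\cdots+q^{2g-4}).
\]
Lemma \ref{lem:cone} with $n=4g-6$ gives $p=1+q+\cdots+q^{2g-4}$.
\end{proof}

\begin{lem}\label{lem:monodromy}
If $\cH^d$ has rank one on $\Sigma^\circ$, then its local system there is $\QQ$ or $\sL$. If $\cH^d$ has rank one on $\Omega$, then it is constant there.
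\end{lem}

\begin{proof}
The homeomorphism $\MDol\simeq\MB$ respects direct sums, and the intersection complex is a topological invariant \cite{GMac}. So we may work on the Betti side, where $A=\Hom(\pi_1(C),\CC^*)$ and $\pi_1(A)=H^1(C,\ZZ)$.

Removing $\Omega$, which has complex codimension $2g$, does not change the fundamental group of $\Sigma_\iota=A$ or $A\times A$. Hence the pull-back of $\cH^d$ to $\Sigma_\iota\setminus\Omega$ is given by one or two characters of $H^1(C,\ZZ)$. The group $\Aut\pi_1(C)$ acts compatibly on $M$ and $\Sigma_\iota$, and it preserves the isomorphism class of $IC_M$. Therefore these characters are invariant under $\mathrm{Sp}_{2g}(\ZZ)$. Each vector of a symplectic basis has the form $\sigma(f)-f$ for a transvection $\sigma$, so the characters are trivial. A rank one local system trivialised by the double cover is $\QQ$ or $\sL$.

The stratum $\Omega$ is either finite or equal to $A$, and in the second case the same argument applies.
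\end{proof}

\begin{prop}\label{prop:Omega}
For $0\leq k\leq 2g-4$, the local system $\cH^{2k}|_{\Sigma^\circ}$ is trivial if and only if $k$ is even. The stalk of $IC_M$ at a point of $\Omega$ is pure, with E-polynomial $1+q^2+\cdots+q^{2g-2}$.
\end{prop}

\begin{proof}
By \eqref{eq:tau} and Lemma \ref{lem:monodromy} we may assume that $G=\Sl_2$. We compute $IE(N_\Omega\setminus0)$.

\emph{The stable locus.} Given $\eta\in V\otimes\slt$, let $W\subseteq\slt$ be the smallest subspace with $\eta\in V\otimes W$. In a basis $w_1,\ldots,w_r$ of $W$ we have $\eta=\sum x_j\otimes w_j$, with the $x_j$ linearly independent. The bracket $\Lambda^2\slt\to\slt$ is an isomorphism, so $\eta\in Z$ exactly when the $x_j$ are pairwise $\omega$-orthogonal.

As a $2g$-tuple of matrices, $\eta$ is stable when it has no common eigenvector, that is, when $W$ lies in no Borel subalgebra. The Borel subalgebras form a conic in the $\PP^2$ of planes in $\slt$. So either $W=\slt$, or $W$ is a plane in the complement of this conic, a variety with E-polynomial $q^2$. Choosing the $x_j$ one at a time, we find
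\[
E(Z^s)=(q^{2g}-1)(q^{2g-1}-q)\big((q^{2g-2}-q^2)+q^2\big).
\]
The stable locus $Z^s$ is a $\PGl_2$-torsor over its image $N_\Omega^s$. Dividing by $q^3-q$ gives
\begin{equation}\label{eq:stable}
E(N_\Omega^s)=(q^{2g}-1)(q^{2g-2}+q^{2g}+\cdots+q^{4g-6}).
\end{equation}

\emph{The singular locus.} The variety $N_\Omega^s$ is smooth, because the moment map $\eta\mapsto[\eta,\eta]$ is a submersion wherever the stabiliser is trivial. Its complement consists of the classes of the diagonal tuples $x\otimes\operatorname{diag}(1,-1)$, and is the irreducible variety $V/{\pm1}$ of dimension $2g$. By Theorem \ref{thm:GMS} the singular locus of $N_\Omega$ also has dimension $2g$. So it equals $V/{\pm1}$, and near the vertex it corresponds to $\Sigma$.

Let $S\subseteq\{0,\ldots,2g-4\}$ be the set of $k$ for which $\cH^{2k}|_{\Sigma^\circ}$ is trivial. Proposition \ref{prop:Sigma} and Lemma \ref{lem:monodromy} describe the cohomology sheaves of $IC_{N_\Omega}$ on $(V\setminus0)/{\pm1}$ near the vertex, and hence everywhere by scaling. For $k\in S$ the sheaf in degree $2k$ is constant. For the other $k\leq 2g-4$ it is the sign local system, since $\sL$ has non-trivial monodromy near $\Omega$. As $-1$ acts trivially on $H_c^*(V\setminus0)$, the contribution of this sheaf is $q^k(q^{2g}-1)$ in the first case and zero in the second. Together with \eqref{eq:stable}, this gives
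\[
IE(N_\Omega\setminus0)=(q^{2g}-1)\,h(q),\qquad h(q)=\sum_{k\in S}q^k+(q^{2g-2}+q^{2g}+\cdots+q^{4g-6}).
\]

\emph{Duality.} By \eqref{eq:cone}, the polynomial $f=IE(N_\Omega\setminus0)$ satisfies $f(q)=-q^{6g-6}f(q^{-1})$. Equivalently, $h(q)=q^{4g-6}h(q^{-1})$. This forces $S=\{0,2,\ldots,2g-4\}$, and therefore
\[
IE(N_\Omega\setminus0)=(q^{2g}-1)\frac{q^{4g-4}-1}{q^2-1}=(q^{4g-4}-1)(1+q^2+\cdots+q^{2g-2}).
\]
Lemma \ref{lem:cone} with $n=6g-6$ now gives the stalk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sheaves $\cH^d$ are given by Propositions \ref{prop:Sigma} and \ref{prop:Omega} and Lemma \ref{lem:monodromy}. We have $E(\Sigma^\circ)=e_+-e_0$ and $E(\Sigma^\circ,\sL)=e_-$. The sheaf $\cH^0=\QQ_M$ contributes $E(M)$, so additivity gives
\begin{align*}
IE(M)-E(M)={}&(e_+-e_0)(q^2+q^4+\cdots+q^{2g-4})+e_-(q+q^3+\cdots+q^{2g-5})\\
&+e_0(q^2+q^4+\cdots+q^{2g-2}),
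\end{align*}
where the first two sums are empty if $g=2$. This is \eqref{eq:main}.
\end{proof}

\section{Applications of the main formula}\label{sec:applications}

\subsection{From $\Gl_2$ to $\PGl_2$}

Translations act trivially on the cohomology of $A$. Taking $\Gamma$-invariants in \eqref{eq:tau} therefore gives
\[
IE(M(C,\Gl_2))=E(A)\cdot IE(M(C,\PGl_2)),
\]
and likewise for $IP_t$. So it suffices to treat $\Sl_2$ and $\Gl_2$.

For $\Sl_2$, the inversion acts by $-1$ on $H^1(A)$, whence
\begin{equation}\label{eq:epm}
(e_++e_-,\;e_+-e_-)=
\begin{cases}
\big((q-1)^{2g},\,(q+1)^{2g}\big)&\text{on the Betti side},\\
\big(q^gJ,\,q^gJ'\big)&\text{on the Dolbeault side}.
\end{cases}
\end{equation}
For $\Gl_2$ both entries are multiplied by $E(A)$. Indeed, the isogeny $(L,L')\mapsto(LL',L^{-1}L')$ of $A\times A$ is an isomorphism on rational cohomology, and it intertwines inversion on the first factor with the exchange of factors.

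\subsection{The moduli stack}

The E-polynomial extends additively to stacks of finite type with affine stabilisers, by the rule $E([X/\Gl_n])=E(X)/E(\Gl_n)$. It is unchanged by a morphism that is an equivalence on the groupoids of $\CC$-points; see \cite[\S2.2]{BD} and \cite[\S3]{Bridgeland}. We discard scalar automorphisms by setting $\vol=(q-1)E$. Every family of cohomology groups below becomes a vector bundle after stratifying its base, so we may count fibre by fibre.

Let $\widetilde\TT$ be the normaliser of the diagonal torus $\TT\subset\Gl_2$. Suppose that it acts on a variety $Y$ through $\widetilde\TT/\TT=\ZZ/2$. Since $\Gl_2/\TT$ is the space of ordered pairs of distinct points of $\PP^1$, we have $E(\Gl_2/\TT)^+=q^2$ and $E(\Gl_2/\TT)^-=q$. Hence
\begin{equation}\label{eq:split}
\vol[Y/\widetilde\TT]=\frac{E(Y\times\Gl_2/\TT)^+}{q^3-q}=\frac{qE(Y)^++E(Y)^-}{q^2-1}.
\end{equation}

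Let $\fM$ be the stack of rank two objects lying over $M$. Even for $G=\Sl_2$ we allow isomorphisms of arbitrary determinant. Thus $\fM=[R/\Gl_2]$, where $R$ is the space of such objects framed at a point of $C$ \cite{Simpson}. On the Betti side $R=\Hom(\pi_1(C),G)$.

\begin{prop}\label{prop:stack}
We have
\[
IE(M)=\vol(\fM)+\frac{q^{2g-3}}{2}\Big(\frac{e_+-e_-}{q+1}-\frac{2q-1}{q-1}(e_++e_-)\Big).
\]
\end{prop}

\begin{proof}
The stable part of $R$ is a $\PGl_2$-torsor over $M^s$, so the stable objects have volume $E(M^s)$. The remaining objects are of four types. In the table $L\not\simeq L'$, so that $\dim\Ext^1(L',L)=2g-2$, while $\dim\Ext^1(L,L)=2g$. The first line is \eqref{eq:split} for $Y=\Sigma_\iota\setminus\Omega$.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{l|c|c}
\text{object}&\Aut/\Gm&\text{volume}\\\hline
L\oplus L'&\Gm&\dfrac{q(e_+-e_0)+e_-}{q^2-1}\\
L\oplus L&\PGl_2&\dfrac{e_0}{q^3-q}\\
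\text{non-split extension of $L'$ by $L$}&1&(e_++e_--e_0)\dfrac{q^{2g-2}-1}{q-1}\\
\text{non-split extension of $L$ by $L$}&\Ga&e_0\dfrac{q^{2g}-1}{q(q-1)}
\end{array}
\]
Adding these up gives the first line below, and \eqref{eq:main} gives the second:
\begin{align*}
\vol(\fM)-E(M^s)&=\frac{(q^{2g-1}+q^{2g-2}-1)e_++(q^{2g-1}+q^{2g-2}-q)e_-}{q^2-1}+q^{2g-2}e_0,\\
IE(M)-E(M^s)&=\frac{(q^{2g-2}-1)e_++(q^{2g-3}-q)e_-}{q^2-1}+q^{2g-2}e_0.
\end{align*}
Subtracting, we obtain the statement.
\end{proof}

\subsection{Closed formulas}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $m=2g-2$. For a finite group $H$, the formula of Frobenius reads
\[
|\Hom(\pi_1(C),H)|=|H|\sum_{\chi\text{ irreducible}}\big(|H|/\chi(1)\big)^m.
\]
By a theorem of Katz, if a scheme of finite type over $\ZZ[\frac12]$ has a number of $\FF_q$-points given by one polynomial for all odd $q$, then this polynomial is its E-polynomial. For both results see \cite[\S2 and Appendix]{HRV}. For odd $q$, the numbers of irreducible characters of each degree are as follows.
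\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
\chi(1)&1&q&q+1&q-1&\frac{q+1}2&\frac{q-1}2\\\hline
\Sl_2(\FF_q)&1&1&\frac{q-3}2&\frac{q-1}2&2&2\\
\Gl_2(\FF_q)&q-1&q-1&\frac{(q-1)(q-2)}2&\frac{q(q-1)}2&0&0
\end{array}
\]
For $\Sl_2$ it follows that $\vol(\fM)=E(R)/(q^3-q)$ equals
\[
(q^3-q)^m+(q^2-1)^m+\frac{q-3+\kappa}{2}(q^2-q)^m+\frac{q-1+\kappa}{2}(q^2+q)^m
\]
with $\kappa=2^{2g}$. For $\Gl_2$ we get $(q-1)^{2g}$ times the same expression with $\kappa=1$. By Proposition \ref{prop:stack} and \eqref{eq:epm}, it remains to add
\[
\tfrac12q^{m-1}\big((q+1)^{m+1}-(2q-1)(q-1)^{m+1}\big)
\]
to this expression, which gives the stated polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dol}]
Take $G=\Sl_2$ first, and sort the Higgs bundles $(\cE,\phi)$ by the bundle $\cE$. If $\cE$ is semistable, every $\phi$ is allowed. Riemann--Roch and Serre duality give
\[
h^0(\End_0\cE\otimes K_C)=3g-3+h^0(\End_0\cE).
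\]
So this part of $\fM$ has $q^{3g-3}$ times the volume of the stack of pairs $(\cE,f)$, where $\cE$ is semistable and $f$ is a traceless endomorphism. Thus $q^{3-3g}\vol(\fM)$ is a sum of four terms, three for semistable $\cE$ and one for unstable $\cE$.

(a) \emph{$f=0$.} The stack of all rank two bundles with trivial determinant has volume $(1-qu)^g(1-qv)^g/\big((q-1)(q^2-1)\big)$, as a series in $q^{-1}$ \cite[\S6]{BD}. The unstable ones are extensions of $L^{-1}$ by $L$ with $\deg L=d>0$, and they have volume $\sum_{d>0}Jq^{g-1-2d}/(q-1)$. The difference is
\[
\frac{(1-qu)^g(1-qv)^g-q^{g-1}J}{(q-1)(q^2-1)}.
\]

(b) \emph{$\det f\neq0$.} The eigenvalues $\pm a$ of $f$ split $\cE$ as $L\oplus L^{-1}$, with $\deg L=0$. Apply \eqref{eq:split} to $Y=\Jac(C)\times\Gm$ with the involution $(L,a)\mapsto(L^{-1},-a)$. Here $E(Y)^\pm=(q-1)(J\pm J')/2$, so the term is
\[
\frac J2+\frac{(q-1)J'}{2(q+1)}.
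\]

(c) \emph{$f\neq0$ is nilpotent.} By semistability, the image of $f$ equals its kernel $L$. The pair is then a self-extension of $L$, where $L^2\simeq\cO_C$. It is classified by $L$ and an element of $H^1(\cO_C)$, and its automorphism group is $\Gm\times\Ga$. The term is $\kappa q^{g-1}$.

(d) \emph{$\cE$ is unstable.} Let $L\subset\cE$ be the line subbundle of degree $d>0$, let $L'=\cE/L$, and put $Q=L\otimes L'^{-1}$. Every other line subbundle has negative degree. Hence $(\cE,\phi)$ is semistable exactly when the section $s\in H^0(Q^{-1}K_C)$ induced by $\phi$ is non-zero. In particular $d\leq g-1$.

Fix $(L,L',s)$. The bundle $\mathfrak b$ of traceless endomorphisms preserving $L$ is an extension of $\cO_C$ by $Q$, and $H^1(QK_C)=0$. So the obstruction to lifting $s$ to a Higgs field lies in $H^1(\mathfrak b\otimes K_C)=H^1(K_C)$. Up to a non-zero scalar, it is the Serre pairing of $s$ with the extension class of $\cE$. That class therefore ranges over a hyperplane in $H^1(Q)$. The lifts form an affine space of dimension $h^0(\mathfrak b\otimes K_C)=2g-1+2d$, and we must divide by the automorphism group $H^0(Q)$ of the extension. Since
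\[
(h^1(Q)-1)+(2g-1+2d)-h^0(Q)=3g-3,
\]
each triple $(L,L',s)$ contributes $q^{3g-3}$.

The triples have only scalar automorphisms. Taking the divisor of $s$, we see that they are parametrised by a $\Gamma$-cover $\widetilde S^n$ of the symmetric product $S^nC$, where $n=2g-2-2d$. Each character of $\Gamma$ defines a rank one local system on $C$, and contributes to $H^*(\widetilde S^n)$ the $n$-th graded symmetric power of the cohomology of this local system \cite[\S7]{Hitchin}. For a non-trivial character that cohomology lies in degree one, with $h^{1,0}=h^{0,1}=g-1$. Hence $E(\widetilde S^n)$ is the coefficient of $z^n$ in
\[
\frac{(1-uz)^g(1-vz)^g}{(1-z)(1-qz)}+(\kappa-1)(1-uz)^{g-1}(1-vz)^{g-1}.
\]
Summing over $n=0,2,\ldots,2g-4$, we find that term (d) is
\[
\Res_0\theta+(\kappa-1)(P-q^{g-1}),\qquad\theta=\frac{(1-uz)^g(1-vz)^g\,dz}{z^{2g-3}(1-z)(1-qz)(1-z^2)}.
\]

Now $\Res_\infty\theta=q^{g-1}$, so the sum of (c) and (d) is $(\kappa-1)P+\Res_0\theta+\Res_\infty\theta$. The other poles of $\theta$ are $q^{-1}$, $-1$ and $1$. By the residue theorem this sum equals
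\begin{multline*}
(\kappa-1)P+\frac{q^{g-1}J}{(q-1)(q^2-1)}+\frac{J'}{4(q+1)}\\
+\frac{J}{2(q-1)}\Big(\frac g{u-1}+\frac g{v-1}-\frac1{q-1}+\frac32\Big).
\end{multline*}
By Proposition \ref{prop:stack} and \eqref{eq:epm}, we obtain $q^{3-3g}IE(M)$ by adding (a), (b) and
\[
\frac{J'}{2(q+1)}-\frac{(2q-1)J}{2(q-1)}.
\]
This gives the stated formula for $\Sl_2$.

For $\Gl_2$ the trace of $\phi$ contributes a factor $q^g$, and each of the four terms becomes $J$ times its value at $\kappa=1$. Indeed, in (a) the volume of the stack of all bundles of degree zero is $J$ times the one above \cite[\S1]{GHS}, and so is that of its unstable part. In (b) we have $Y=\Jac(C)^2\times\Gm$. In (c) the bundle $L$ ranges over $\Jac(C)$. In (d) the triples are parametrised by $\Jac(C)\times S^nC$. Since $E(A)=q^gJ$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IP}]
The Hitchin map $\chi$ is proper \cite[Theorem 6.11]{Simpson}. It is also $\Gm$-equivariant, and its target is a vector space with positive weights. Lemma \ref{lem:cone}(1), applied to $R\chi_*IC_{\MDol}$, shows that $IH^d(\MDol)$ is pure of weight $d$. The same then holds for its $\Gamma$-invariant part. For $G=\Sl_2$ or $\PGl_2$, Poincar\'e duality gives
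\[
IP_t(\MDol)=t^{12g-12}\,IE(\MDol)\big|_{u=v=-1/t}.
\]
This substitution turns the four terms of Theorem \ref{thm:Dol} into the four terms of the statement. Finally $IP_t(\MB)=IP_t(\MDol)$ by topological invariance.
\end{proof}

\section{Decomposition theorem}\label{sec:dec}

The three blow-ups commute with \'etale maps and with products by smooth varieties, so the fibres of $\pi$ depend only on $N_\Sigma$ and $N_\Omega$. They were described by O'Grady \cite{OGrady}; see \cite[Proposition 3.2]{CK} for a summary and \cite[\S\S4--5]{KY} for Higgs bundles. Let $\Gr_k$ be the Grassmannian of isotropic $k$-planes in $V$. We need only the following.

\begin{prop}[O'Grady]\label{prop:OG}
The variety $T$ is smooth, and $\pi$ is projective and an isomorphism over $M^s$.
\begin{enumerate}
\item The map $\pi^{-1}(\Sigma^\circ)\to\Sigma^\circ$ is smooth of relative dimension $4g-7$.
\item The fibre over a point $o\in\Omega$ is a union $D\cup D'$. Here $D$ is a Zariski locally trivial bundle over $\Gr_3$, whose fibre is the blow-up of $\PP^5$ along the Veronese surface, and $D'$ is a $\PP^{2g-4}$-bundle over a $\PP^2$-bundle over $\Gr_2$. Their intersection is a $\PP^2$-bundle over a $\PP^2$-bundle over $\Gr_3$. For $g=2$, read $D=\Gr_3=\emptyset$.
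\end{enumerate}
\end{prop}

Write $[n]=(1-q^n)/(1-q)$. Counting isotropic frames gives $E(\Gr_2)=[2g][2g-2]/[2]$ and $E(\Gr_3)=E(\Gr_2)[2g-4]/[3]$. Therefore
\begin{equation}\label{eq:fibre}
\begin{aligned}
E(\pi^{-1}(o))&=\big([3][4]-[3]^2\big)E(\Gr_3)+[3][2g-3]E(\Gr_2)\\
&=\frac{(1-q^{2g-2})(1-q^{2g})(1-q^4-q^{2g-3}-q^{2g-1}+2q^{2g})}{(1-q)^3(1-q^2)}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The map $\pi$ is \'etale locally a product along each stratum. Saito's decomposition theorem \cite{Saito88,Saito90} therefore gives
\[
R\pi_*\QQ_T\simeq IC_M\oplus\cK_\Sigma\oplus\cK_\Omega,
\]
where $\cK_\Sigma$ and $\cK_\Omega$ are sums of shifted intersection complexes of variations of Hodge structure on $\Sigma^\circ$ and $\Omega$ respectively. The variation placed in degree $d$ is pure of weight $d$.

\emph{The summand $\cK_\Sigma$.} On $\Sigma^\circ$ put $R^d=R^d\pi_*\QQ$ and $K^d=\cH^d(\cK_\Sigma)$, so that $R^d=\cH^d\oplus K^d$. We omit Tate twists, which the weights determine. As $\Sigma$ has codimension $4g-6$, relative hard Lefschetz for $\pi$ gives $K^d\simeq K^{8g-12-d}$. Hard Lefschetz on the smooth fibres gives $R^d\simeq R^{8g-14-d}$. Moreover $K^d=R^d$ for $d\geq4g-6$. Hence, for $d\leq4g-6$,
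\[
K^d\simeq K^{8g-12-d}=R^{8g-12-d}\simeq R^{d-2}=\cH^{d-2}\oplus K^{d-2}.
\]
By induction, symmetry and Theorem \ref{thm:main}, the only non-zero $K^d$ are
\[
K^{2n}\simeq\bigoplus_{0\leq k<c_n}\sL^{\otimes k}(-n),\qquad1\leq n\leq4g-7.
\]
The intersection complexes of $\QQ$ and $\sL$ on $\Sigma$ are the sheaves $\QQ_\Sigma$ and $i_*\sL$, because these are the two summands of the direct image of $\QQ$ under the finite map from the smooth variety $\Sigma_\iota$. This determines $\cK_\Sigma$.

\emph{The summand $\cK_\Omega$.} Its variations are constant. For $\Sl_2$ there is nothing to prove. For $\Gl_2$, the cover $\tau$ pulls $\pi$ back to a product with $A$, and it maps each slice $\{o\}\times A$, with $o$ in the deepest stratum of $M(C,\Sl_2)$, isomorphically onto $\Omega$. By purity it is thus enough to show that the stalk of $\cK_\Omega$ at a point $o\in\Omega$ has E-polynomial $\sum b_nq^n$.

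The stalk of $R\pi_*\QQ_T$ has E-polynomial \eqref{eq:fibre}. That of $IC_M$ has E-polynomial $(1-q^{2g})/(1-q^2)$, by Theorem \ref{thm:main}. Since $(i_*\sL)_o=0$, that of $\cK_\Sigma$ has E-polynomial
\[
\sum_{k=0,2,\ldots,2g-4}\ \sum_{n=k+1}^{4g-7-k}q^n=\frac{q(1-q^{2g-3})(1-q^{2g-2})}{(1-q)(1-q^2)}.
\]
Subtracting the last two from the first gives the result.
\end{proof}

\end{document}
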